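# Spin-rotation coupling and revised hyperfine constants of the $c\,^3\Sigma_g^+$ state of $^{87}$Rb$_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reanalyze the published hyperfine-resolved spectra of the levels $v'=0,7,13$ of the $c\,^3\Sigma_g^+$ state of $^{87}$Rb$_2$. The spin-rotation interaction, so far regarded as negligible for this state, is needed to describe them, and its omission biases the anisotropic hyperfine constant $c$. We obtain the first value of the spin-rotation constant, $\gamma=39\pm8$ MHz, and evidence for nuclear quadrupole coupling, $eQq=-14\pm6$ MHz. Estimates without adjustable parameters give 37 MHz and $-12.5$ MHz. For $v'=13$, $c$ changes from $122\pm16$ to $80\pm8$ MHz, and the Fermi contact constant from $715\pm9$ to $738\pm4$ MHz. Thirteen constants describe all 61 low-field lines with an rms deviation of 3.5 MHz, or 2.7 MHz without one outlier. The published coupled-channel description of these lines has an average deviation of 9 MHz.

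## I. INTRODUCTION

The $c\,^3\Sigma_g^+$ state is the intermediate state through which ultracold Rb$_2$ molecules are transferred to their lowest triplet level [1]. Its hyperfine structure decides which final quantum states can be reached. Takekoshi *et al.* [2] first resolved this structure for deeply bound levels, and Tsai *et al.* [3] studied weakly bound ones.

The most precise data and analysis that we know of are those of Drews *et al.* [4]. They fitted an effective Hamiltonian and a coupled-channel model, and reported the first value of the anisotropic hyperfine constant, $c\approx120$ MHz. They noted that this far exceeds the *ab initio* value of less than 10 MHz [5], and that their low-field and high-field fits are slightly inconsistent. The effective Hamiltonians of Refs. [2, 4] leave out the spin-rotation term $\gamma\,\mathbf N\cdot\mathbf S$, on the grounds that $\gamma$ and $N$ are small.

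In this article we show that the term matters even at the lowest $N$. The hyperfine splitting of the $0_g^-$ component measures mainly the product $(B-\gamma/2)(b_F-c/3)$, where $B$ is the rotational constant and $b_F$ the Fermi contact constant. Setting $\gamma=0$ therefore raises $c$ by about $b_F\gamma/2B$, which is roughly a third of the reported value. The published lines contain enough information to separate the two factors.

The operators we use are standard [6]. So are the pure-precession estimate [7], Curl's relation [8], and the second-order origin of hyperfine structure in $\Omega=0$ states [9]. What is new is the identification of the bias and the resulting constants. All measurements are those of Ref. [4]. All calculations were done by hand, and the intermediate numbers are tabulated.

Section II describes the data, and Sec. III gives the model, the fit and tests on other lines. Section IV estimates the new constants from the neighboring electronic states and from atomic data.

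## II. SPECTROSCOPIC DATA

We use every line listed in the Supplemental Material of Ref. [4] at a field of about 5 G. There are 16, 11 and 34 lines for $v'=0$, 7 and 13. They were recorded by photoassociation (P) or from the molecular levels $|a,R=0\rangle$ (R) and $|a,F=4\rangle$ (F). We label the excited levels by $(I,F,J)$ and omit primes. Term frequencies are in MHz above 281 000, 288 000 and 294 000 GHz, respectively.

We treat the photoassociation lines differently from Ref. [4] in two respects.

First, the colliding pair has $F=2$, $m=-2$, so each line is an unresolved blend of Zeeman components. For light polarized at 45°, the $\sigma^-$, $\pi$ and $\sigma^+$ intensities are in the ratio 1:2:1. Weighting these with squared Clebsch-Gordan coefficients gives mean projections $m=-1$, $-1.8$ and $-2.54$ for $F=1$, 2 and 3. We use these values throughout.

Second, the $v'=13$ line at 673 986 MHz is listed as $(3,4,2)$, which would require $\Delta F=2$. We assign it to the allowed level $(1,2,2)$. Its final residual is 0.1 MHz, so dropping it would not change the constants.

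We do not fit the lines at 999.9 G. There, $v'=13$ levels measured from two different initial states disagree by 10 to 23 MHz. Some of these lines serve as a test in Sec. III E.

## III. MODEL CALCULATIONS

### A. Effective Hamiltonian

Let $z$ be the internuclear axis. In frequency units,

$$H=E_0-2\lambda S_z^2+B\mathbf N^2+\gamma\,\mathbf N\cdot\mathbf S+c_\parallel I_zS_z+c_\perp\mathbf I_\perp\cdot\mathbf S_\perp+H_Q+H_Z, \tag{1}$$

with $c_\parallel=b_F+2c/3$ and $c_\perp=b_F-c/3$. Here $H_Q$ and $H_Z$ are the quadrupole and Zeeman terms. For $\gamma=0$ and $H_Q=0$ this is the model of Ref. [4]. Substituting $\mathbf N=\mathbf J-\mathbf S$ and $J_z=S_z$ gives

$$H=T_0+B\mathbf J^2-\Delta S_z^2+c_\parallel I_zS_z+\mathbf S_\perp\cdot(c_\perp\mathbf I_\perp-2\beta\mathbf J_\perp)+H_Q+H_Z, \tag{2}$$

$$\beta=B-\gamma/2,\qquad \Delta=2\lambda+2\beta .$$

The origins of the $0_g^-$ and $1_g$ components are $T_0$ and $T_1=T_0-\Delta$.

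The observed levels have odd $N$ and $I=1$ or 3. For fixed $I$ and $F$, the basis consists of the states $|0,J\rangle$ with even $J$ and one parity combination $|1,J\rangle$ for each $J\ge1$. Define

$$X_J=J(J+1),\qquad x_J=\tfrac12[F(F+1)-I(I+1)-X_J],$$

$$Y_J^2=\frac{[(F+I+1)^2-J^2]\,[J^2-(F-I)^2]}{4J^2(4J^2-1)} .$$

Without $H_Q$ and $H_Z$, the Wigner-Eckart theorem gives the nonzero elements

$$\begin{aligned}
\langle0,J|H|0,J\rangle&=T_0+BX_J,\\
\langle1,J|H|1,J\rangle&=T_1+BX_J+c_\parallel x_J/X_J,\\
\langle1,J-1|H|1,J\rangle&=c_\parallel Y_J\sqrt{J^2-1},\\
\langle1,J|H|0,J\rangle&=(c_\perp x_J-2\beta X_J)/\sqrt{X_J},\\
\langle1,J+1|H|0,J\rangle&=-c_\perp Y_{J+1}\sqrt{(J+1)(J+2)},\\
\langle1,J-1|H|0,J\rangle&=c_\perp Y_J\sqrt{J(J-1)} .
\end{aligned}\tag{3}$$

The last two signs are fixed by the requirement that $\mathbf I\cdot\mathbf S$ conserve $N$.

For two nuclei of spin 3/2,

$$H_Q=\frac{eQq}{4}\sum_{k=1,2}\left(i_{kz}^2-\frac54\right).$$

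Within fixed $I$ this equals $t_I[I_z^2-I(I+1)/3]$. Evaluating both forms in the state with $I_z=I$ gives $t_3=eQq/10$ and $t_1=-3eQq/5$. We treat $H_Q$ in first order. Its norm is about 7 MHz, and levels of equal $F$ and different $I$ are at least about 180 MHz apart. Mixing of $I$ therefore shifts a level by no more than about 0.3 MHz.

At 5 G the Zeeman shift is $\zeta m$, with

$$\zeta=14.0\ \text{MHz}\times\frac{\langle\mathbf S\cdot\mathbf F\rangle}{F(F+1)},\qquad
\langle\mathbf S\cdot\mathbf F\rangle=\frac{\partial\nu}{\partial c_\parallel}+\frac{\partial\nu}{\partial c_\perp}-\frac12\frac{\partial\nu}{\partial\beta}+\langle S_z^2\rangle . \tag{4}$$

The second relation is the Hellmann-Feynman theorem applied to Eq. (2).

### B. Origin of the bias

In the $0_g^-$ component, the $\mathbf S_\perp$ term of Eq. (2) acts in second order as $(c_\perp\mathbf I_\perp-2\beta\mathbf J_\perp)^2/\Delta$. To this order,

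$$\nu=T_0+\Big(B+\frac{4\beta^2}{\Delta}\Big)X_J+\frac{2c_\perp^2}{3\Delta}I(I+1)-\frac{4\beta c_\perp}{\Delta}x_J+\Big(t_I-\frac{c_\perp^2}{\Delta}\Big)\tau, \tag{5}$$

$$\tau=-\frac{2\,[x_J^2+x_J/2-I(I+1)X_J/3]}{(2J-1)(2J+3)} .$$

The term in $x_J$ dominates the splitting within each $J>0$ and fixes only $\beta c_\perp$. A fit that imposes $\beta=B$ and follows this term returns $c_\perp(1-\gamma/2B)$ in place of $c_\perp$. Since $c_\parallel$ is fixed by the $1_g$ levels, the difference $c=c_\parallel-c_\perp$ becomes

$$c_{\rm apparent}\approx c+\frac{\gamma}{2B}\,c_\perp . \tag{6}$$

Two other features of Eq. (5) separate $\beta$ from $c_\perp$.

- The $I=3$ and $I=1$ levels with $J=0$ are split by $20c_\perp^2/3\Delta$. The measured 78 MHz for $v'=13$ gives $c_\perp\approx716$ MHz. The value $c_\perp=674$ MHz of Ref. [4] would give 69 MHz.
- The rotational constant of $0_g^-$ exceeds that of the odd-$J$ levels of $1_g$ by $4\beta^2/\Delta$.

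The three combinations $\beta c_\perp$, $c_\perp^2$ and $\beta^2$ thus overdetermine the two unknowns. The term in $\tau$ then gives $eQq$.

### C. Results for molecular parameters

For the fit we use the full matrices (3). Table IV lists their eigenvalues and derivatives for $v'=13$ at the reference point

$$(B,c_\parallel,c_\perp,\beta,eQq)=(410,\,797,\,715,\,393,\,0),\qquad T_1=627\,665,\quad T_0=671\,395. \tag{7}$$

Let $y$ be the measured frequency minus its Zeeman shift and minus the reference eigenvalue. We fit the 34 values of $y$ with equal weights. Subtracting the mean within each component eliminates $T_0$ and $T_1$. The normal equations for the five remaining corrections are

$$\begin{pmatrix}
860.1&28.41&5.608&55.03&-2.052\\
28.41&13.21&0.974&-0.248&-1.525\\
5.608&0.974&1.220&1.797&-0.173\\
55.03&-0.248&1.797&6.893&0.258\\
-2.052&-1.525&-0.173&0.258&1.031
\end{pmatrix}
\begin{pmatrix}\delta B\\ \delta c_\parallel\\ \delta c_\perp\\ \delta\beta\\ eQq\end{pmatrix}
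=\begin{pmatrix}403.5\\-28.74\\-5.708\\20.26\\-8.241\end{pmatrix}, \tag{8}$$

and the centered sum of $y^2$ is 771 MHz². The solution is $(0.74,-5.2,-3.5,-1.7,-14.4)$ MHz. These corrections are small enough for the linearization to hold to about 0.2 MHz.

The residual sum of squares (RSS) is 220 MHz² for 27 degrees of freedom, so $\sigma=2.85$ MHz. The inverse of the matrix gives the standard errors:

$$B=410.74(23),\quad \beta=391.3(3.2),\quad c_\parallel=791.8(1.2),\quad c_\perp=711.5(5.3)\ \text{MHz}.$$

Table I also gives the constrained solutions of Eq. (8). The constraint $\gamma=0$ is $\delta\beta=17\ \text{MHz}+\delta B$.

**Table I.** Fits for $v'=13$. Values are in MHz, RSS in MHz².

| Model | $\gamma$ | $eQq$ | $c$ | $b_F$ | RSS | rms |
|---|---|---|---|---|---|---|
| Ref. [4], all fields | 0 | 0 | 122(16) | 715(9) | | 13.9 |
| Ref. [4], 5 G | 0 | 0 | 106(9) | 726(5) | | 6.0 |
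| Neither new term | 0 | 0 | 111 | 724 | 801 | 4.9 |
| $eQq$ only | 0 | −19 | 110 | 723 | 481 | 3.8 |
| $\gamma$ only | 47 | 0 | 75 | 743 | 382 | 3.4 |
| **Both** | **39(7)** | **−14(3)** | **80(6)** | **738(3)** | **220** | **2.5** |

Without the new terms we recover the low-field constants of Ref. [4]. The change in $c$ comes from $\gamma$, and its size agrees with the 34 MHz given by Eq. (6). Removing $\gamma$ from the full fit raises the RSS by $32\sigma^2$, and removing $eQq$ raises it by $20\sigma^2$.

Of the remaining 220 MHz², 116 MHz² is scatter among repeated measurements of the same level, with 9 degrees of freedom. The other 104 MHz² has 18 degrees of freedom. The model therefore fits these lines to within their reproducibility.

We estimate systematic errors by changing the right-hand side of Eq. (8) in three ways. The offset of 4 MHz used below is the mean difference between R and P measurements of the same level.

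| Change | $\lvert\delta\gamma\rvert$ | $\lvert\delta c\rvert$ | $\lvert\delta b_F\rvert$ | $\lvert\delta eQq\rvert$ |
|---|---|---|---|---|
| No Zeeman correction | 0.3 | 0.1 | 2.1 | 3.9 |
| R lines offset by 4 MHz | 3.7 | 5.3 | 2.0 | 1.0 |
| F lines offset by 4 MHz | 0.9 | 0.0 | 0.1 | 2.5 |

Adding these in quadrature to the standard errors gives

$$\boxed{\gamma=39\pm8,\qquad c=80\pm8,\qquad b_F=738\pm4,\qquad eQq=-14\pm6\quad\text{MHz}.} \tag{9}$$

Thus $\gamma$ is well established, whereas $eQq$ is only at the level of evidence. We have neglected the centrifugal correction to $2\lambda$. With the vibrational frequency $\omega\approx1.1$ THz, its coefficient is of order $(2B/\omega)^2\,2\lambda\approx0.03$ MHz. This is small compared with the 1.4 MHz by which $\gamma$ changes $4\beta^2/\Delta$.

### D. The levels $v'=0$ and 7

These levels were not used to obtain Eq. (9), so they test it. We hold $\gamma$, $c_\parallel$, $c_\perp$ and $eQq$ fixed and adjust only $T_0$, $T_1$ and $B$. Table II gives the constants and Table V the residuals.

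**Table II.** Constants in MHz. For $v'=0$, one line is excluded as described below.

| $v'$ | $T_1$ | $T_0$ | $B$ | $\lambda$ | lines | rms |
|---|---|---|---|---|---|---|
| 0 | 72 366.1 | 111 686.2 | 431.09 | 19 248 | 15 | 3.5 |
| 7 | 498 652.0 | 540 227.5 | 420.96 | 20 386 | 11 | 1.7 |
| 13 | 627 657.7 | 671 397.2 | 410.74 | 21 478 | 34 | 2.5 |

For $v'=7$, three adjusted constants give 1.7 MHz. Reference [4] obtained 4.3 MHz on the same eleven lines with five adjusted constants.

For $v'=0$, the $(3,4,4)$ line deviates by 24 MHz, as it does by 23 MHz in Ref. [4]. Including it in the fit gives an rms of 5.6 MHz. Readjusting the same three constants in the model of Ref. [4] gives 6.2 MHz with this line and 4.8 MHz without it. This level therefore favors the new constants only mildly.

Over all three levels, the rms is 3.5 MHz when all 61 lines are fitted, and 2.7 MHz for 60 lines.

### E. Test at 999.9 G

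A nonzero $\gamma$ implies an anisotropic $g$ factor (Sec. IV), $g_\perp=g_S-\gamma/2B=1.955$. In a field $\mathcal B$ along the laboratory axis $Z$, the vector $c_\perp\mathbf I$ in Sec. III B is replaced by $c_\perp\mathbf I+G\hat{\mathbf Z}$, with $G=g_\perp\mu_B\mathcal B$. For the $J=2$ levels of $0_g^-$, and with $x=\mathbf I\cdot\mathbf J$, this gives

$$\begin{aligned}
H_2={}&T_0+6B+24\beta^2/\Delta-k_1x-k_2J_Z+g_I\mu_B\mathcal B\,I_Z+\tfrac{10}{21}\big(k_3\mathbf I^2+2k_4I_Z+k_5\big)\\
&+\tfrac{2}{21}\big[(k_3-t_I)(x^2+x/2)+2t_I\mathbf I^2+k_4(xJ_Z+J_Zx)+k_5J_Z^2\big],
\end{aligned}\tag{10}$$

where $(k_1,\dots,k_5)=(4\beta c_\perp,\,4\beta G,\,c_\perp^2,\,c_\perp G,\,G^2)/\Delta$.

For $v'=13$, the $k_i$ change from $(25.3,105.1,10.40,43.2,179.2)$ MHz in Ref. [4] to $(25.5,97.9,11.57,44.5,171.1)$ MHz. The first three terms together change by $+0.3$ MHz. The nuclear Zeeman term, $g_I\mu_B\mathcal B=-1.39$ MHz, is new.

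We evaluate the change $\delta$ of Eq. (10) in its eigenstates and add it to the calculated frequencies of Ref. [4], which already contain the higher orders in $1/\Delta$. The neglected cross terms are a few percent of the individual changes, about 1 MHz or less. No constant is adjusted.

**Table III.** Residuals (measured minus calculated, in MHz) of $0_g^-$, $J=2$ lines excited from Feshbach molecules.

| $\nu$ | $I,m$ | Ref. [4] | $\delta$ | This work |
|---|---|---|---|---|
| 673 882 | 1, 2 | −17 | 10.0 | −27.0 |
| 673 971 | 1, 2 | −19 | 5.6 | −24.6 |
| 674 023 | 3, 2 | −16 | 10.7 | −26.7 |
| 674 193 | 3, 2 | −22 | 3.3 | −25.3 |
| 674 241 | 3, 3 | −21 | 2.1 | −23.1 |
| 674 392 | 3, 1 | −24 | 0.5 | −24.5 |
| 674 462 | 3, 2 | −25 | 0.4 | −25.4 |
| 674 757 | 3, 1 | −28 | −0.2 | −27.8 |

The trend across the multiplet disappears, and the scatter about the mean falls from 3.8 to 1.4 MHz. For $J=0$ the corresponding Hamiltonian is $T_0+\frac23(k_3\mathbf I^2+2k_4I_Z+k_5)+g_I\mu_B\mathcal BI_Z$. The three residuals change from $(-31,-23,-24)$ to $(-35,-35,-36)$ MHz.

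The common offsets of $-26$ and $-35$ MHz remain unexplained. They are comparable to the discrepancies between initial states noted in Sec. II.

Two further $J=2$ lines, at 673 915 and 674 076 MHz, are omitted from Table III. Already in Ref. [4] their residuals differ from the others by about 20 MHz. They lie $-56$ and $+105$ MHz from the 673 971 line, and Eq. (10) places $I=1$ levels with $m=3$ and $m=1$ at $-53$ and $+105$ MHz. We tentatively reassign them from $I=3$ to these levels.

## IV. RELATION TO NEIGHBORING STATES AND ATOMIC DATA

The state $c\,^3\Sigma_g^+$ is coupled to $^3\Pi_g$ by

$$\mathbf L_\perp\cdot(A\mathbf S-2B\mathbf N+\mu_B\boldsymbol{\mathcal B}).$$

For a pure $p$ orbital [7], $A=79.2$ cm$^{-1}$ is half the atomic spin-orbit constant, and $\langle L_iL_j\rangle=\delta_{ij}$ for the two perpendicular directions. If $D$ is the separation of the two potentials, the second-order energy is $-(A\mathbf S_\perp-2B\mathbf N+\mu_B\boldsymbol{\mathcal B}_\perp)^2/D$. Its cross terms give

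$$\gamma=\frac{4AB}{D},\qquad g_\perp-g_S=-\frac{2A}{D}=-\frac{\gamma}{2B}. \tag{11}$$

The last equality is Curl's relation [8].

The potentials tabulated in Ref. [4] give $D=3340$, 3640 and 3350 cm$^{-1}$ at $r=8.6$, 9.8 and 11.6 $a_0$. These distances are the inner turning point of $v'=13$, the potential minimum and the outer turning point. Hence $\gamma$ is 36 to 39 MHz for $v'=13$ and 37.5 MHz for $v'=0$. This agrees with Eq. (9) in sign and size, and supports holding $\gamma$ fixed in Sec. III D.

The same approximation can be checked on $\lambda$. With $^1\Pi_g$ lying $D'=2175$ cm$^{-1}$ above the minimum, it gives $2\lambda=A^2(1/D'-1/D)=35$ GHz. The measured value for $v'=0$ is 38.5 GHz.

The coupled-channel model of Ref. [4] contains the coupling to $^3\Pi_g$, and so contains $\gamma$ implicitly. However, its value $c=110.9$ MHz was extracted by fitting the $\gamma=0$ Hamiltonian to the computed levels. It is therefore subject to Eq. (6) as well, and it matches our constrained value of 111 MHz.

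The field gradient of a $p$ electron is proportional to $\langle3\cos^2\theta-1\rangle$. This is $4/5$ for $p\sigma$ and $-2/5$ for the stretched $P_{3/2}$ state. Each nucleus carries the $p$ electron with probability 1/2. For separated atoms, $eQq$ is thus minus the atomic $5P_{3/2}$ quadrupole constant [10], or $-12.5$ MHz, again in agreement with Eq. (9).

In the same limit the dipolar interaction of the $p$ electron is $\frac25a_p(3s_zi_z-\mathbf s\cdot\mathbf i)$. Nonrelativistically, the atomic dipole constants [10, 11] give $a_p=\frac5{16}(A_{1/2}+A_{3/2})\approx153$ MHz. Sharing the electron between the nuclei and replacing $\mathbf s$ by $\mathbf S/2$ yields $c=0.3\,a_p\approx46$ MHz. Our value is closer to this estimate than the previous one was, but it remains above it and far above the result of Ref. [5].

## V. CONCLUSION

The published spectra of $c\,^3\Sigma_g^+$ determine a spin-rotation constant of about $B/10$, as expected from coupling to $^3\Pi_g$. Including it lowers the anisotropic hyperfine constant by a third and raises the Fermi contact constant by 23 MHz. Together with a quadrupole term of atomic size, it brings the low-field residuals for $v'=13$ down to the reproducibility of the data. The same constants improve the description of $v'=7$ and of the high-field $0_g^-$ splittings without readjustment.

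We have not refitted the $1_g$ lines at 999.9 G or explained the common high-field offsets. The disagreement with the *ab initio* value of $c$ is reduced but not removed. A more precise measurement of the $J=0$ splitting between $I=1$ and $I=3$ would fix $c_\perp$ independently of $\gamma$ to leading order.

## SUPPLEMENTAL MATERIAL

### A. Eigenvalues and derivatives for $v'=13$

In each $(I,F)$ block we eliminated the other $\Omega$ component with energy-dependent denominators and solved the remaining equations by iteration. Derivatives are expectation values in the resulting eigenvectors. For $1_g$, the quadrupole derivative uses $I_z^2=(I_zS_z)^2$.

As an example, take $I=F=1$ at the point (7). In the basis $|1,1\rangle,|1,2\rangle,|0,0\rangle,|0,2\rangle$,

$$H-T_1=\begin{pmatrix}421.5&398.5&-825.6&291.9\\398.5&2061.5&0&-2801.0\\-825.6&0&43730&0\\291.9&-2801.0&0&46190\end{pmatrix}.$$

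The three lowest eigenvalues are 295.3, 1993.3 and $43730+15.7$.

**Table IV.** The eigenvalue $\varepsilon$ is measured from $T_1$ or $T_0$. The columns $\partial_B,\dots,\partial_Q$ are its derivatives with respect to $B,c_\parallel,c_\perp,\beta,eQq$. The last two columns are $y=\nu-\zeta m-T-\varepsilon$ and the final residual $r$. R lines have $m=\min(F,2)$ and F lines have $m=\min(F,4)$. For $0_g^-$, $|\partial_\parallel|\lesssim0.01$ is set to zero.

*Component $1_g$*

| $I,F,J$ | $\varepsilon$ | $\partial_B$ | $\partial_\parallel$ | $\partial_\perp$ | $\partial_\beta$ | $\partial_Q$ | $\zeta$ | $\nu$ | $y$ | $r$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 3,2,1 | −1138.8 | 2.556 | −2.645 | −.129 | −.139 | .340 | −3.98 | 626527 R, 626532 P | 8.8, −1.4 | 4.7, −5.5 |
| 3,3,1 | −436.3 | 3.196 | −1.989 | −.314 | −.218 | .112 | −1.40 | 627234 R, 627235 P | 8.1, 2.8 | 2.8, −2.5 |
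| 1,1,1 | 295.3 | 2.256 | −.744 | −.071 | −.053 | −.047 | 1.48 | 627960 P | 1.2 | 1.9 |
| 3,1,2 | 915.6 | 6.149 | −1.534 | −.557 | −.872 | −.123 | −4.64 | 628592 R, 628593 P | 16.0, 7.8 | 5.6, −2.6 |
| 3,2,2 | 1467.7 | 5.988 | −1.020 | −.183 | −.537 | −.146 | 0.15 | 629137 R, 629136 P | 4.0, 3.6 | −2.1, −2.5 |
| 1,1,2 | 1993.3 | 5.743 | −.254 | −.131 | −.563 | .247 | 6.25 | 629651 P | −1.1 | 2.8 |
| 3,3,2 | 2117.9 | 6.119 | −.405 | −.073 | −.213 | −.060 | 0.73 | 629779 P | −2.1 | −2.9 |
| 1,2,2 | 2387.2 | 5.483 | .259 | .000 | −.341 | −.200 | 3.33 | 630045 P | −1.2 | −0.1 |
| 1,3,2 | 2549.6 | 6.350 | −.028 | .052 | −.253 | .053 | 1.34 | 630206 P | −5.2 | −2.2 |
| 3,1,3 | 4143.8 | 12.169 | −.948 | −.159 | −.160 | −.237 | −0.21 | 631821 P | 12.0 | 1.2 |
| 3,2,3 | 4241.2 | 12.250 | −.723 | −.344 | −.389 | −.135 | 0.29 | 631915 P | 9.3 | 0.0 |
| 3,3,3 | 4479.9 | 11.950 | −.206 | −.391 | −.568 | .005 | 0.80 | 632146 P | 3.1 | −1.7 |
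| 1,3,3 | 4870.2 | 11.944 | .030 | −.067 | −.138 | −.200 | 1.20 | 632540 P | 7.8 | 3.1 |

*Component $0_g^-$*

| $I,F,J$ | $\varepsilon$ | $\partial_B$ | $\partial_\perp$ | $\partial_\beta$ | $\partial_Q$ | $\zeta$ | $\nu$ | $y$ | $r$ |
|---|---|---|---|---|---|---|---|---|---|
| 1,1,0 | 15.7 | 0 | .044 | 0 | 0 | 0.31 | 671411 P | 0.6 | −1.5 |
| 3,3,0 | 93.8 | 0 | .260 | 0 | .010 | 0.31 | 671489 P, 671490 R | 1.0, 0.6 | −0.2, −0.6 |
| 3,5,2 | 2503.6 | 6 | .095 | .049 | −.140 | 0.03 | 673905 F | 6.3 | −2.0 |
| 1,3,2 | 2511.3 | 6 | −.024 | .304 | .057 | −0.20 | 673911 P | 4.2 | −1.2 |
| 1,2,2 | 2581.9 | 6 | .069 | .493 | −.200 | −0.41 | 673986 P | 8.4 | −0.1 |
| 3,4,2 | 2591.7 | 6 | .163 | .371 | .217 | −0.01 | 673994 F | 7.4 | 5.0 |
| 3,3,2 | 2697.9 | 6 | .322 | .620 | .149 | 0.02 | 674092 P, 674096 R, 674097 F | −0.9, 3.0, 4.0 | −3.3, 0.6, 1.6 |
| 3,2,2 | 2796.9 | 6 | .496 | .800 | −.085 | 0.23 | 674195 P, 674198 R | 3.5, 5.6 | −1.3, 0.8 |
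| 3,1,2 | 2872.4 | 6 | .639 | .917 | −.341 | 1.26 | 674275 P, 674279 R | 8.9, 10.3 | 1.1, 2.5 |
| 3,5,4 | 8579.4 | 20 | .236 | 1.484 | .205 | −0.23 | 679984 F | 10.5 | −0.2 |
| 3,4,4 | 8711.2 | 20 | .433 | 1.785 | .120 | −0.31 | 680117 F | 12.1 | 1.4 |
| 3,3,4 | 8825.1 | 20 | .615 | 2.019 | −.041 | −0.45 | 680228 F | 9.3 | −2.7 |

We checked Table IV against the independent diagonalization of Ref. [4]. To do so we extrapolated it to that paper's constants, $c_\parallel=796.7$, $c_\perp=674.3$, $T_1=627\,661.6$ and $T_0=671\,390.2$ MHz with $eQq=0$. We took $\beta=B=410.45$ MHz, which lies within the quoted $410.3\pm0.8$ MHz. With the assignments and $m$ values of Ref. [4], all 34 of its calculated frequencies are reproduced to 1.5 MHz or better.

### B. Residuals for $v'=7$ and 0

We solved Eq. (3) at $(B,\Delta)=(420.5,\,41\,570)$ and $(431.5,\,39\,310)$ MHz, respectively, and took one linear step to the constants of Table II. Quadrupole and Zeeman shifts were taken from Table IV, with small corrections for the change in $\Delta$. The calculated frequencies are accurate to about 0.5 MHz.

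**Table V.** Measured minus calculated frequencies in MHz. The bracketed line is the outlier of Sec. III D.

| $1_g$ level | $v'=7$ | $v'=0$ | $0_g^-$ level | $v'=7$ | $v'=0$ |
|---|---|---|---|---|---|
| 3,2,1 | −1.9 | 10.0 R, −0.2 P | 3,3,0 | 0.7 | −3.2 |
| 3,3,1 | 1.9 | −2.7 | 3,5,2 | | 4.3 |
| 3,1,2 | 2.1 | 0.5 | 1,3,2 | 0.1 | |
| 3,2,2 | −0.3 | −0.9 | 3,4,2 | | 2.1 |
| 1,2,2 | −2.3 | −3.9 | 3,3,2 | −2.8 | 0.9 F, 1.9 R |
| 1,3,2 | | −2.7 | 3,2,2 | −0.4 | −3.0 |
| 3,2,3 | 0.5 | | 3,1,2 | 2.3 | −3.4 |
| | | | 3,5,4 | | 0.4 |
| | | | 3,4,4 | | [−24.1] |

## REFERENCES

1. F. Lang, K. Winkler, C. Strauss, R. Grimm, and J. Hecker Denschlag, Phys. Rev. Lett. **101**, 133005 (2008).
2. T. Takekoshi, C. Strauss, F. Lang, J. Hecker Denschlag, M. Lysebo, and L. Veseth, Phys. Rev. A **83**, 062504 (2011); arXiv:1104.3674.
3. C.-C. Tsai, T. Bergeman, E. Tiesinga, P. S. Julienne, and D. J. Heinzen, Phys. Rev. A **88**, 052509 (2013).
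4. B. Drews, M. Deiß, J. Wolf, E. Tiemann, and J. Hecker Denschlag, arXiv:1703.07752 (2017).
5. M. Lysebo and L. Veseth, Eur. Phys. J. D **67**, 142 (2013). The value of $c$ is as quoted in Ref. [4].
6. J. M. Brown and A. Carrington, *Rotational Spectroscopy of Diatomic Molecules* (Cambridge University Press, 2003).
7. J. H. Van Vleck, Phys. Rev. **33**, 467 (1929).
8. R. F. Curl, Mol. Phys. **9**, 585 (1965).
9. M. Broyer, J. Vigué, and J. C. Lehmann, J. Phys. (Paris) **39**, 591 (1978).
10. J. Ye, S. Swartz, P. Jungner, and J. L. Hall, Opt. Lett. **21**, 1280 (1996).
11. E. Arimondo, M. Inguscio, and P. Violino, Rev. Mod. Phys. **49**, 31 (1977).
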